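# A monitored cavity-enhanced single photon source with optimal efficiency and indistinguishability

Claude

*Autonomous unpublished manuscript*

## Abstract

Pure dephasing forces room-temperature single photon sources to trade efficiency $\beta$ against indistinguishability $I$. We show that this trade-off is largely removed if the light that misses the target mode is detected and the emitter is excited again after each click. With ideal components, a storage cavity operated in this way gives $I=1$ and $1-\beta\le 2.97\,(1/C+\gamma/g)$ at every dephasing rate, where $C$ is the cooperativity, $g$ the coupling rate and $\gamma$ the background decay rate. We prove that the scheme is optimal to leading order, at both weak and strong coupling, among all linear networks followed by photodetection and feed-forward, for any number of emitters. For strong dephasing we find the exact optimum at every cooperativity and detector efficiency. At silicon vacancy parameters for which cascaded cavities reach $\beta I=0.31$, we obtain $\beta I>0.98$, and $\beta I>0.93$ with a finite quality factor and a 98% efficient detector.

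## I. Introduction

Linear optical quantum computing needs single photons that arrive with high probability and interfere with each other perfectly [1]. Sources are therefore compared by the product of their efficiency $\beta$ and indistinguishability $I$. Many solid state emitters work at room temperature [2], but their lines are then thousands of times wider than the Fourier limit. Benedikter *et al.* [3] coupled silicon vacancy (SiV) centers to a fiber microcavity, inferred that up to 90% of the emission entered a mode of 21 GHz width, and proposed indistinguishable photons as a next step.

The established route is cavity funneling [4], which has since been observed with carbon nanotubes [5]. It gains indistinguishability at the cost of efficiency, and the formulas of Ref. [4] limit a weakly coupled narrow cavity to $\beta I\approx0.17$. Two cascaded cavities reach $I=0.805$ at $\beta=3.09\%$, or $\beta I=0.31$ when optimized for the product [6]. A recent plasmonic-dielectric design predicts $I=0.92$ at $\beta=0.47\%$ with a much lower quality factor [7]. Larger products, such as the value 0.83 predicted in Ref. [8], rely on a coupling rate several times the dephasing rate.

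Here, we use the fact that one excitation yields at most one photon. If the rejected light is sent to a detector and no click occurs, the photon is either in the target mode or was never collected, and the Purcell effect makes the second case rare. Dephasing then mainly costs repetitions, which can be multiplexed. Heralding on zero photons [9], multiplexing [10] and cavity switching [11] are known techniques. We combine them into a source with a guaranteed efficiency and prove matching upper bounds.

One part of the proof builds on the loss-commutation method of Berry and Lvovsky [12], who showed that linear optics cannot increase the efficiency of a source without adding multiphoton components. We sharpen their bound to the attainable value for partially distinguishable photons and imperfect detectors. All results are analytical, and all numbers are evaluated from the formulas given.

## II. Theoretical methods

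We use the Markovian two-level model of Refs. [4,6,13]. The emitter has a pure dephasing rate $\gamma^*$ and loses its excitation at a rate $\gamma$ to channels that cannot be collected. It couples to a passive linear network, which may be time dependent and may contain any number of cavities, waveguides and absorbers. In the interaction picture of the network, the single-excitation density matrix obeys

$$
\dot\rho=K\rho+\rho K^\dagger+\gamma^*pP,\qquad K=-iH-\Gamma P,\qquad H=|G\rangle\langle e|+|e\rangle\langle G|. \tag{1}
$$

Here $P=|e\rangle\langle e|$ projects on the excited emitter, $p=\langle e|\rho|e\rangle$, and $\Gamma=(\gamma+\gamma^*)/2$. The one-photon vector $G(t)$ describes the network. It is piecewise continuous, and its only other constraint is $\|G(t)\|\le g$. We define the transfer rate and the cooperativity

$$
R=\frac{4g^2}{\gamma+\gamma^*},\qquad C=\frac R\gamma . \tag{2}
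$$

For a cavity much narrower than the emitter line, $C$ is the effective Purcell factor of Ref. [3] multiplied by the quantum efficiency.

The emitter is inverted at $t=0$, with the network in the vacuum. At an arbitrarily late time $T$, any excitation left in the emitter is counted as lost. The light is then in the state $(1-\beta)|0\rangle\langle0|+\sigma$, where $\sigma$ is the one-photon block of $\rho(T)$ and $\beta=\mathrm{tr}\,\sigma$. The indistinguishability is $I=\mathrm{tr}\,\sigma^2/\beta^2$. The largest eigenvalue $\mu$ of $\sigma$ satisfies $\beta I\le\mu\le\beta$.

A *scheme* uses any number of such excitations, of one or of many emitters. The emitted light may be processed together with coherent states by arbitrary passive linear optics, and any modes may be measured destructively. A detector of efficiency $\eta$ is a loss $1-\eta$ followed by an arbitrary measurement. The outcomes may control the later optics, the networks, further excitations, and whether the run is accepted. This class includes cascaded cavities, multiplexing and photon distillation [14]. During emission, an emitter interacts only with its own initially empty network, so stimulated emission and nonlinear optical elements are excluded.

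We denote by $F_{\max}$ the supremum of the product $\beta I$ of the accepted output, taken over all schemes whose output contains at most one photon.

## III. Results

We first determine what processing can achieve with given photons. Suppose that a mode-selective filter [15] sends the dominant mode of $\sigma$ to the output and all other light to the detector. If there is no click, the output has $I=1$ and the efficiency

$$
F=\frac{\mu}{1-\eta(\beta-\mu)} . \tag{3}
$$

No scheme does better. If Eq. (3) is at most $F$ for every input photon, then every output with at most one photon has $\beta I\le F$. If multiphoton components are tolerated, the probability of exactly one photon in any output mode is at most $\max(F,1/2)$. Both statements are proved in Appendix A.

For ideal detectors, $F/(1-F)=\mu/(1-\beta)$. Photon distillation therefore cannot raise the ratio of dominant-mode population to vacuum, however many photons it consumes. This ratio is the quantity that a source should maximize.

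We propose the following switched source.

1. The inverted emitter is coupled at rate $g$ to a closed storage mode for a time $\tau$.
2. The storage mode is decoupled, and its content is released into the output line.
3. The emitter is coupled at rate $g$ to a monitor mode of linewidth $2g$, which leaks onto the detector. The attempt is repeated after a click and accepted otherwise.

The output comes from one cavity mode at a fixed time within the attempt. It therefore has $I=1$ and no multiphoton component, whatever the dephasing mechanism.

The efficiency involves a numerical constant $a$, defined through the positive root $x$ of

$$
e^x=x+5,\qquad x=1.9368\ldots,\qquad a=2+\frac x2=2.9684\ldots \tag{4}
$$

Let the storage mode have an intrinsic loss rate $\kappa_0$, and put $R_0=4g^2/(\gamma+\gamma^*+\kappa_0)$. For all parameter values there is a loading time $\tau\le x/(2R_0)+\pi/(4g)$ such that

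$$
1-F\le(a\gamma+\kappa_0)\left(\frac1{R_0}+\frac1g\right)+\left(1+\frac1a\right)(1-\eta). \tag{5}
$$

No adiabatic elimination is needed for this bound (Appendix B). The click probability is below 0.573, so on average fewer than 2.34 attempts are made. Selecting the first accepted one of $M$ attempts gives an on-demand source with efficiency at least $F(1-0.573^M)$, apart from the loss of the multiplexer. Dark counts only increase the number of attempts.

To see how close this source is to the optimum, we bound $\mu/(1-\beta)$ over all networks (Appendix D). For every $g$, $\gamma$, $\gamma^*$ and $\eta$,

$$
\frac{F_{\max}}{1-F_{\max}}\le\frac{4g}{\pi\gamma}. \tag{6}
$$

For $2g<\Gamma$ we have in addition

$$
\frac{F_{\max}}{1-F_{\max}}\le\frac{(1+C)(1/a+s)}{(1-\sqrt s)^2},\qquad s=\frac{1-\sqrt{1-4g^2/\Gamma^2}}2 . \tag{7}
$$

For ideal detectors, the switched source reaches these bounds to leading order in both coupling regimes:

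$$
1-F_{\max}\simeq
\begin{cases}
a/C, & g/\Gamma\to0,\ C\to\infty,\\[2pt]
\pi\gamma/(4g), & g/\Gamma\to\infty .
\end{cases} \tag{8}
$$

Between these regimes the error is fixed up to a constant factor. For $\eta=1$ and all $C\ge1$,

$$
1-a\epsilon\le F_{\max}\le\frac1{1+\epsilon/4},\qquad \epsilon=\frac1C+\frac\gamma g . \tag{9}
$$

An unmonitored cavity has an error of order $\gamma^*/g$ at strong coupling [8]. Monitoring replaces $\gamma^*$ by $\gamma$ in this expression.

Room-temperature emitters are usually in the limit of strong dephasing, where we can give the optimum exactly. Let $p(\tau)$ and $n(\tau)$ solve the rate equations

$$
\dot p=-\gamma p-R(p-n),\qquad \dot n=R(p-n),\qquad p(0)=1,\quad n(0)=0 . \tag{10}
$$

For $\gamma^*/\gamma\to\infty$ at any fixed $C$ and $\eta$, $F_{\max}$ converges to

$$
F_*(C,\eta)=\max_{\tau\ge0}\ \frac{n(\tau)}{1-\eta\,\frac{C}{C+1}\,p(\tau)}, \tag{11}
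$$

and the switched source attains this limit (Appendices C and D). For ideal detectors,

$$
\frac{C}{C+a}\le F_*(C,1)\le\frac{C+1}{C+1+a}. \tag{12}
$$

The usual Purcell efficiency $C/(C+1)$ refers to almost fully distinguishable photons. Perfect indistinguishability thus costs only a factor of about three in cooperativity. The detector is essential for this, since $F_*\le1/(2-\eta)$, with equality for $C\to\infty$.

Table I applies these results to two SiV designs. The first is the improved fiber cavity envisaged in Ref. [3], with a Purcell factor of 40 and a quantum efficiency of 30%, so that $C=12$. We take $\gamma=2\pi\times160$ MHz and $\gamma^*=2\pi\times550$ GHz [4]. The second is the nanocavity of Ref. [6].

**Table I.** Product $\beta I$ without and with monitoring. The unmonitored values follow from the formulas of Ref. [4] (Appendix C) and from Table I of Ref. [6]. The lossy cases use $\eta=0.98$, with $\kappa_0=\gamma$ ($Q=2.5\times10^6$) for the fiber cavity and $\kappa_0=5\gamma$ ($Q=5\times10^5$, the largest value admitted for the cascade in Ref. [6]) for the nanocavity.

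| Design | $g/\gamma$ | $\gamma^*/\gamma$ | Unmonitored | Eq. (5), ideal | Eq. (5), lossy | Eqs. (6), (7) |
|---|---|---|---|---|---|---|
| Fiber cavity | 101.6 | 3440 | 0.17 | $\ge0.72$ | $\ge0.60$ | $\le0.84$ |
| Nanocavity | 500 | 2500 | 0.31 | $\ge0.98$ | $\ge0.93$ | $\le0.999$ |

The loading times are at most about 90 ps and 4 ps, and the cavity must be switched faster than this. The detector electronics can be slow, because the released photon can wait in a delay line.

Monitoring also helps without any cavity switching. Consider the static cascade of Ref. [6] with $I=0.805$, $\beta=3.09\%$ and quality factors of $3.6\times10^3$ and $5\times10^4$. Its emitter loses the excitation with a probability below $4.65\times10^{-3}$ (Appendix E). If the leakage of the first cavity is guided onto a detector, accepting only attempts without a click leaves $I$ unchanged and raises $\beta$ to 87% for $\eta=1$, or 56% for $\eta=0.98$. The product $\beta I$ rises from 0.025 to 0.70 or 0.45, at the cost of about 28 or 18 attempts per accepted run.

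## IV. Conclusion

We have shown that a strongly dephased emitter can deliver perfectly indistinguishable photons with an inefficiency of about $2.97/C$. Within the class defined in Sec. II, no choice of cavities, modulation, distillation or feed-forward improves this constant. The exact optimum at intermediate coupling remains open, although Eq. (9) confines it.

The results concern the Markovian model, in which sideband emission is counted as part of $\gamma$, and they have not been tested experimentally. The switched source needs fast, low-loss switching and quality factors well above the value $1.9\times10^4$ of Ref. [3]. Losses in the output line and multiplexer multiply the stated efficiencies. The monitored static cascade needs no cavity switching and appears to be the most direct first test.

## Appendix A: Linear optical processing of multimode photons

Fix a complete measurement record. All settings are then fixed, and the measured modes take no further part in the evolution. The conditional state is therefore that of a fixed circuit followed by one final measurement, as in Ref. [12]. It suffices to prove the bound for each record.

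Let source $j$ supply the state $(1-\beta_j)|0\rangle\langle0|+\sigma_j$, for which Eq. (3) is at most $F$, with $0<F\le1$. Choose any output mode and trace it back through the circuit to an input mode $f$. Let $b_j$ be the normalized component of $f$ in the mode space of source $j$, or any unit vector in that space if the component vanishes. Let $V$ be spanned by the $b_j$ and all ancilla modes. Then $f\in V$, and $V^\perp$ consists of the modes of each source that are orthogonal to its $b_j$.

Every mode orthogonal to $f$ is either measured or traced out, so we may attenuate all of them with transmission $\eta$. Uniform attenuation of a subspace does not depend on the choice of basis. We can therefore first attenuate $V^\perp$, which acts on each source separately.

Attenuation with an amplitude transmission operator $S$ maps $\sigma$ to $S\sigma S^\dagger$ and gives the remaining weight to the vacuum. With $B_j=|b_j\rangle\langle b_j|$, define

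$$
\tilde\sigma_j=S_j\sigma_jS_j,\qquad S_j=F^{-1/2}B_j+\sqrt\eta\,(1-B_j). \tag{A1}
$$

This operator is positive. Since $\langle b_j|\sigma_j|b_j\rangle\le\mu_j$ and $1/F\ge\eta$,

$$
\mathrm{tr}\,\tilde\sigma_j=\left(\frac1F-\eta\right)\langle b_j|\sigma_j|b_j\rangle+\eta\beta_j\le\frac{\mu_j}F+\eta(\beta_j-\mu_j)\le1 . \tag{A2}
$$

The last step is the assumption on Eq. (3). Hence $\tilde\sigma_j$ defines a physical state. Attenuating its mode $b_j$ with transmission $F$ gives exactly the state of source $j$ after the attenuation of $V^\perp$. Likewise, a coherent state $|\alpha\rangle$ is the attenuated state $|\alpha/\sqrt F\rangle$.

The whole input is thus a physical state followed by uniform attenuation of $V$ with transmission $F$. In a basis of $V$ that contains $f$, the attenuation of $f$ commutes with all operations on the other modes. The conditional state of $f$ is therefore some state $\omega$ followed by transmission $F$. Its one-photon probability is

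$$
\sum_{m\ge1}\omega_{mm}\,mF(1-F)^{m-1}. \tag{A3}
$$

If the output has no multiphoton component, neither has $\omega$, and Eq. (A3) is at most $F$. This holds for every output mode and every record, and hence also after averaging over the accepted records. The output thus has $\beta I\le\mu\le F$.

In general, the factor $mF(1-F)^{m-1}$ is at most $(1-1/m)^{m-1}\le1/2$ for $m\ge2$. This gives the bound $\max(F,1/2)$.

## Appendix B: Calculation of the efficiency of the switched source

We begin with the monitor. Let an inverted emitter couple to an empty mode of linewidth $\kappa$. Let $\bar p$, $\bar n$ and $\beta_m$ be the time integrals of the emitter population, the mode population and the flux between them. Integrating the Bloch equations over all times gives

$$
1=\gamma\bar p+\beta_m,\qquad \beta_m=\kappa\bar n,\qquad (\Gamma+\kappa/2)\beta_m=2g^2(\bar p-\bar n).
$$

For $\kappa=2g$, the photon therefore reaches the detector with probability

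$$
\beta_m=\left[1+\gamma\left(\frac1R+\frac1g\right)\right]^{-1}, \tag{B1}
$$

in agreement with Refs. [4,8].

Let $p$ and $n$ be the emitter and storage populations after loading, and let $q_1=1-p-n$. The click probability is $\eta\beta_mp$, so

$$
F=\frac n{1-\eta\beta_mp},\qquad 1-F\le\frac{q_1+p\,[(1-\eta)+(1-\beta_m)]}{1-p}. \tag{B2}
$$

During loading, the density matrix on $|e\rangle$ and the storage state $|c\rangle$ obeys

$$
\dot\rho=\mathcal L_0\rho-\gamma pP-\kappa_0n|c\rangle\langle c| .
$$

Here $\mathcal L_0$ is the trace-preserving Lindblad generator with coupling $g$ and coherence decay rate $\Gamma_0=\Gamma+\kappa_0/2$. Let $\rho_0=e^{\mathcal L_0t}P$ have populations $p_0$ and $n_0$. Since $e^{\mathcal L_0t}$ preserves positivity, variation of constants gives $\rho\le\rho_0$. Consequently

$$
p\le p_0,\qquad 1-p\ge n_0,\qquad q_1\le\int_0^\tau(\gamma p_0+\kappa_0n_0)\,dt . \tag{B3}
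$$

The difference $D=p_0-n_0$ satisfies

$$
\ddot D+\Gamma_0\dot D+4g^2D=0,\qquad D(0)=1,\quad\dot D(0)=0 . \tag{B4}
$$

We choose $\tau$ as the first time at which $D=e^{-x}$. Then $n_0(\tau)=n_*=(1-e^{-x})/2=a/(2a+1)\approx0.4279$.

Up to this time, $r=-\dot D/D$ obeys $\dot r=4g^2-\Gamma_0r+r^2$ and is nonnegative. The angle $\theta=\arctan(r/2g)<\pi/2$ therefore satisfies $\dot\theta\ge2g-\Gamma_0r/(2g)$. Since $\int r\,dt\le x$, the time $\tau$ is finite, and

$$
\tau\le\frac x{2R_0}+\frac\pi{4g}. \tag{B5}
$$

The quantity $\dot D^2+4g^2D^2$ does not increase, so $-2g\le\dot D(\tau)\le0$. Integrating Eq. (B4) then gives

$$
\frac{n_*}{R_0}\le\int_0^\tau D\,dt\le\frac{n_*}{R_0}+\frac1{2g}. \tag{B6}
$$

We insert $p_0=(1+D)/2$ and $n_0=(1-D)/2$ into Eqs. (B2) and (B3), and use $1-\beta_m\le\gamma(1/R_0+1/g)$. This yields

$$
\begin{aligned}
n_*(1-F)\le{}&\frac\gamma{R_0}\left(1+\frac x4-\frac{n_*}2\right)+\frac\gamma g\left(\frac\pi8+\frac54-n_*\right)\\
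&+\frac{\kappa_0}{R_0}\left(\frac x4-\frac{n_*}2\right)+\frac{\pi\kappa_0}{8g}+(1-n_*)(1-\eta).
\end{aligned} \tag{B7}
$$

After division by $n_*$, the five coefficients are $a$, $2.84$, $0.63$, $0.92$ and $1+1/a$. This proves Eq. (5). The click probability is at most $1-n_*<0.573$.

For $g\gg\Gamma$, $\kappa_0=0$ and $\eta=1$, we choose $\tau=\pi/(2g)$ instead. On this interval $D=\cos2gt+O(\Gamma/g)$, so $p_0(\tau)=O(\Gamma/g)$. Equations (B2) and (B3) give

$$
1-F\le\frac{\pi\gamma}{4g}\,[1+O(\Gamma/g)]. \tag{B8}
$$

## Appendix C: Rate dynamics

For $\kappa_0=0$, the exact loading equations are $\dot p=-\gamma p-J$, $\dot n=J$ and $\dot J=-\Gamma[J-R(p-n)]$, with $J(0)=0$. They imply $|J|\le R$ and $|\dot p-\dot n|\le\gamma+2R$, and hence

$$
|J-R(p-n)|\le Re^{-\Gamma t}+R(\gamma+2R)/\Gamma .
$$

For $\Gamma\to\infty$ at fixed $R$ and $\gamma$, the populations therefore converge to the solution of Eq. (10) on every finite interval. Also $\beta_m\to C/(C+1)$. By Eq. (B2), the switched source attains $F_*$ in this limit.

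The function maximized in Eq. (11) is continuous in $C$ and $\tau$, and it decays for $\tau\to\infty$ locally uniformly in $C$. Thus $F_*$ is continuous in $C$.

It is convenient to parametrize the solution of Eq. (10) by $A=R\int_0^\tau p\,dt$, which runs through $[0,C)$. Then $p=1-n-A/C>0$, and $n=n_C(A)$ solves

$$
\frac{dn_C}{dA}=1-\frac{n_C}{1-n_C-A/C},\qquad n_C(0)=0 . \tag{C1}
$$

In particular $0\le n_C\le\min(A,1/2)$. The probability that the photon is neither stored nor sent to the detector is

$$
q_C(A)=1-n_C-\frac{Cp}{C+1}=\frac{1+A-n_C(A)}{1+C}, \tag{C2}
$$

so that

$$
F_*(C,\eta)=\max_A\frac{n_C}{1-\eta+\eta(n_C+q_C)} . \tag{C3}
$$

From $n\le1/2$ and $p\le1-n$ we get $F_*\le1/(2-\eta)$. This value is approached for $C\to\infty$ with $1/R\ll\tau\ll1/\gamma$.

For $C=\infty$, Eq. (C1) is solved by $n_\infty=(1-e^{-z})/2$ and $A=z/4+n_\infty/2$, with $z\ge0$. Then

$$
\frac{1+A-n_\infty}{n_\infty}=\frac{4+z}{2(1-e^{-z})}-\frac12 . \tag{C4}
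$$

The only stationary point is $z=x$. There Eq. (C4) takes its minimum $a$, with $n_\infty=n_*$ and $A=A_*\approx0.698$. Comparison of the differential equations gives $n_C\le n_\infty$, and therefore

$$
n_C/q_C\le(1+C)/a . \tag{C5}
$$

For a lower bound, put $\xi=C/(C+A_*)$. For $A\le\xi A_*$ we have $1-A/C\ge\xi$, and comparison gives $n_C(A)\ge\xi\,n_\infty(A/\xi)$. At $A=\xi A_*$,

$$
\frac{n_C}{q_C}\ge\frac{(1+C)\,\xi n_*}{1+\xi(A_*-n_*)}\ge\frac{(1+C)\xi}a\ge\frac Ca, \tag{C6}
$$

because $A_*<1$. Equations (C5) and (C6) prove Eq. (12).

For comparison, the good-cavity expressions of Ref. [4] for an unmonitored static cavity of linewidth $\kappa$ multiply to $\beta I=\kappa R/[(\kappa+R)(\gamma+\kappa+2R)]$. The maximum over $\kappa$ is $C/(\sqrt C+\sqrt{2C+1})^2$, which is below $3-2\sqrt2\approx0.172$.

## Appendix D: Upper bounds for arbitrary networks

Write $q=1-\beta\ge\gamma\int_0^Tp\,dt$. Equation (3) reads $F=\mu/[1-\eta+\eta(\mu+q)]$, which increases with $\mu$ and $\eta$ and decreases with $q$. By Appendix A, it is enough to bound $\mu$ and $q$ for a single excitation.

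We first prove Eq. (6). Let $N(t)$ be the total photonic population, so that $N(T)=\beta$. Positivity of $\rho$ gives $\dot N\le2g\sqrt{pN}$, and conservation of probability gives $p\ge\beta-N$. Define

$$
\Phi(N)=\int_0^{\min(N,\beta)}\sqrt{(\beta-u)/u}\;du .
$$

Then $d\Phi/dt\le2gp$. The singularity at $N=0$ is harmless, since $\sqrt N$ is Lipschitz continuous. With $\Phi(\beta)=\pi\beta/2$ we obtain $q\ge\pi\gamma\beta/(4g)$. As $\mu\le\beta$, Eq. (6) follows.

Now let $2g<\Gamma$, so that $s(1-s)=g^2/\Gamma^2$. Put

$$
\delta=\sqrt s,\qquad \zeta=\frac{\gamma^*}{2\Gamma}\le1,\qquad C'=\frac{s\gamma^*}\gamma=\frac{\zeta C}{1-s}.
$$

We take $\gamma^*>0$, since Eq. (7) extends to $\gamma^*=0$ by continuity. We will show that for every network there is an $\bar A\in[0,C')$ with

$$
\mu\le s+(1+\delta)\,n_{C'}(\bar A),\qquad q\ge(1-s)\,q_{C'}(\bar A). \tag{D1}
$$

The method is to project out one suitably chosen state, after which the remaining state obeys an exact rate equation.

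**The projected state.** Let $\psi(t)$ solve $\dot\psi=K\psi$ with the final condition $\psi(T)=e$, and put $\hat\psi=\psi/\|\psi\|$. Define

$$
\Pi=1-|\hat\psi\rangle\langle\hat\psi|,\qquad v=\Pi e,\qquad Y=\Pi\rho\Pi .
$$

Then $Y(T)=\sigma$, and $f=\|v\|^2$ is the photonic weight of $\hat\psi$. From the form of $K$,

$$
\dot f\ge2\Gamma f(1-f)-2g\sqrt{f(1-f)} .
$$

The right side is positive for $s<f<1-s$, so $f$ cannot decrease through this interval. Since $f(T)=0$, we have $\|v\|^2\le s$ at all times.

The projector obeys $\dot\Pi=-\Pi K|\hat\psi\rangle\langle\hat\psi|-\mathrm{h.c.}$ Combining this with Eq. (1), the terms that involve $\hat\psi$ cancel, and

$$
\Pi\dot Y\Pi=-i[\Pi H\Pi,Y]-\Gamma\{|v\rangle\langle v|,Y\}+\gamma^*p\,|v\rangle\langle v| . \tag{D2}
$$

Moreover $\langle\hat\psi|\dot Y|\hat\psi\rangle=0$, so the trace of Eq. (D2) is the derivative of $y=\mathrm{tr}\,Y$.

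**The largest eigenvalue.** Let $\ell(t)$ be the largest eigenvalue of $Y$. It is Lipschitz continuous, with $\ell(T)=\mu$ and $\ell(0)=y(0)\le s$. At almost every time, $\dot\ell=\langle u|\dot Y|u\rangle$ for a corresponding unit eigenvector $u$ in the range of $\Pi$. Put $w=2\Gamma|\langle u|v\rangle|^2\le2\Gamma s$. Using $Y\ge\ell|u\rangle\langle u|$, Eq. (D2) gives

$$
\dot\ell=w(\zeta p-\ell),\qquad \dot y\le C'\gamma p-w\ell . \tag{D3}
$$

Where $\zeta p=\ell$ we may set $w=0$, which preserves Eq. (D3) and makes $w$ measurable.

Define $A(t)=\int_0^t\zeta pw\,dt'$. Then $A\le C'\gamma\int_0^tp\,dt'\le C'$, and $\mathrm{tr}\,\rho\le1-A/C'$. The operator $P-|\hat\psi\rangle\langle\hat\psi|$ has norm $\|v\|\le\delta$. Hence

$$
p\le\mathrm{tr}\,\rho-y+\delta\le1+\delta-\ell-A/C' . \tag{D4}
$$

**Comparison with the rate equations.** Let $\Lambda(A)=(1+\delta)\,n_{C'}\big(A/(1+\delta)\big)$. By Eq. (C1),

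$$
\frac{d\Lambda}{dA}=1-\frac\Lambda{1+\delta-\Lambda-A/C'},
$$

with a positive denominator. The difference $\Delta=\ell-\ell(0)-\Lambda(A)$ starts at zero and satisfies

$$
\dot\Delta=w\left[\frac{\zeta p\,\Lambda}{1+\delta-\Lambda-A/C'}-\ell\right]. \tag{D5}
$$

Whenever $\Delta>0$, we have $\ell>\Lambda$. By Eq. (D4) the fraction is then at most $\Lambda$, so $\dot\Delta\le0$. It follows that $\Delta\le0$ at all times. With $\bar A=A(T)/(1+\delta)$, this is the first inequality of Eq. (D1).

The first relation in Eq. (D3) now gives

$$
\int_0^Tw\ell\,dt=A(T)-\ell(T)+\ell(0)\ge(1+\delta)\left[\bar A-n_{C'}(\bar A)\right]\ge\bar A-n_{C'}(\bar A).
$$

Integrating the second relation yields

$$
1-q\le s+C'q-\left[\bar A-n_{C'}(\bar A)\right].
$$

Together with Eq. (C2), this is the second inequality of Eq. (D1).

**Consequences.** From Eqs. (D1) and (C5), and from $q_{C'}\ge1/(1+C')$,

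$$
\frac\mu q\le(1+C')\left[\frac1{a(1-\delta)}+\frac s{1-s}\right]. \tag{D6}
$$

Since $C'\le C/(1-s)$ and $s\le\delta$, Eq. (7) follows.

For $\gamma^*/\gamma\to\infty$ at fixed $C$, we have $\delta\to0$ and $C'\to C$. The denominator in Eq. (C3) is at least $1/(1+C')$, so Eq. (D1) gives $F_{\max}\le F_*(C',\eta)+O(\delta)$. With the continuity and attainability shown in Appendix C, this proves Eq. (11).

The first line of Eq. (8) follows from Eqs. (5) and (7), because $\gamma/g=2g/(\Gamma C)$. The second follows from Eqs. (6) and (B8).

The lower bound in Eq. (9) is Eq. (5). For the upper bound there are two cases. If $g\ge\Gamma/4$, then $\epsilon\le3\gamma/g$, and Eq. (6) gives $(1-F_{\max})/F_{\max}\ge\pi\epsilon/12$. If $g<\Gamma/4$, then $s<0.067$ and $\epsilon\le3/(2C)$. For $C\ge1$, Eq. (7) then gives $(1-F_{\max})/F_{\max}\ge0.67/C\ge0.44\,\epsilon$. Both values exceed $\epsilon/4$.

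## Appendix E: Emitter loss in the cascaded cavity

Let the emitter couple at rate $g$ to cavity 1, which couples at rate $h$ to cavity 2. The linewidths are $\kappa_1$ and $\kappa_2$. We choose phases so that $\rho$ is real, and denote time integrals by a bar. Integrating the Bloch equations gives

$$
\begin{aligned}
&2g\bar\rho_{e1}=1-q,\qquad 2h\bar\rho_{12}=\kappa_2\bar\rho_{22}\ge0,\qquad \kappa_1\bar\rho_{11}\le1,\\
&(\Gamma+\kappa_1/2)\,\bar\rho_{e1}=g(\bar p-\bar\rho_{11})-h\bar\rho_{e2},\\
&(\Gamma+\kappa_2/2)\,\bar\rho_{e2}=h\bar\rho_{e1}-g\bar\rho_{12}.
\end{aligned}
$$

Solving for $\bar p$ yields

$$
q=\gamma\bar p\le\gamma\left[\frac1{\kappa_1}+\frac{2\Gamma+\kappa_1}{4g^2}+\frac{h^2}{2g^2\Gamma}\right]. \tag{E1}
$$

The design of Ref. [6] has $(\gamma^*,g,\kappa_1,h,\kappa_2)=(2500,500,700,87.5,50)\,\gamma$, for which $q<4.65\times10^{-3}$. Its output efficiency is $\beta_2=0.0309$.

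With the leakage of cavity 1 monitored, an attempt is accepted with probability $1-\eta+\eta(\beta_2+q)$. Conditioning divides the one-photon block of the output by this number and leaves its shape, and hence $I$, unchanged. This gives the values stated in Sec. III.
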